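\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=31mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}

\begin{document}

\title{Rooted Forest Minors and the Erd\H{o}s--P\'osa Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fiorini, Joret, and Wood proved that if a finite set $\F$ of graphs contains a forest, then the minimum number $\tau$ of vertices meeting all minors from $\F$ in a graph is at most a constant times the maximum number $\nu$ of disjoint such minors. Suppose that the forest has $t$ vertices and that the graphs in $\F$ have at most $r$ components. We show that $\tau\leq r^2t\nu$, however large $\F$ is, and that $\tau\leq 8r^2t\nu$ when every branch set must meet a prescribed vertex set. In particular, rooted models of a $t$-vertex tree satisfy $\tau\leq 8t\nu$, which is optimal up to the factor $8$. Without roots, the optimal constant for a set of connected graphs is exactly the order of its smallest tree. The factor $r^2$ is necessary up to a logarithm, but for finite $\F$ it becomes linear in $r$ once $\nu$ is large.
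\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be a set of non-null graphs, let $G$ be a graph, and let $S\subseteq V(G)$ be a set of \emph{roots}. A model of a minor in $G$ is \emph{$S$-rooted} if each of its branch sets contains a root. We write $\nu_\F(G,S)$ for the maximum number of disjoint $S$-rooted models of members of $\F$, and $\tau_\F(G,S)$ for the minimum size of a vertex set meeting all such models. For $S=V(G)$ these are the usual packing and transversal numbers $\nu_\F(G)$ and $\tau_\F(G)$. When $\F=\{H\}$ we use the subscript $H$.

Two classical theorems compare these invariants. Erd\H{o}s and P\'osa~\cite{EP} showed that $\tau=O(\nu\log\nu)$ for $K_3$ without roots, and Gallai~\cite{Gallai} showed that $\tau_{K_2}(G,S)\leq 2\nu_{K_2}(G,S)$. Robertson and Seymour~\cite{RS} bounded $\tau_H(G)$ by a function of $\nu_H(G)$ for every planar $H$, and Cames van Batenburg, Huynh, Joret, and Raymond~\cite{CHJR} reduced this function to $O_H(\nu\log\nu)$.

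Forests are the case in which the logarithm disappears. Fiorini, Joret, and Wood~\cite{FJW} proved that
\[
\rho(\F):=\sup\{\tau_\F(G)/\nu_\F(G):\nu_\F(G)>0\}
\]
is finite for every finite set $\F$ containing a forest, with a very large bound. Dujmovi\'c, Joret, Micek, and Morin~\cite{DJMM} then showed that $\rho(\{T\})=t$ for a tree $T$ on $t$ vertices, and that $\rho(\{F\})<2t$ for a forest $F$ on $t$ vertices. For a set of $q$ graphs with at most $r$ components each, one of them a forest on $t$ vertices, their theorem and \cite[Lemma~2.4]{FJW} give $\rho(\F)\leq(2qr+1)t$.

For rooted trees, Hodor, La, Micek, and Rambaud~\cite{HLMR} obtained a bound quadratic in $\nu$. Claus, Joret, Rambaud, and Robinson~\cite{CJRR} recently obtained a linear one, with a constant depending on the tree (see also \cite[Section~1.1]{DHMMRS}). We are not aware of an earlier rooted bound that is linear in both $t$ and $\nu$.

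Our main result gives such a bound. It also removes the dependence on the size of $\F$, which may now be infinite.

\begin{theorem}\label{thm:main}
Let $\F$ be a set of graphs, each with at most $r$ components, that contains a forest on $t$ vertices. Then for every graph $G$ and every $S\subseteq V(G)$,
\[
\tau_\F(G,S)\leq 8r^2t\cdot\nu_\F(G,S)
\qquad\text{and}\qquad
\tau_\F(G)\leq r^2t\cdot\nu_\F(G).
\]
\end{theorem}

Apply this to the set of all connected graphs of pathwidth at least $p$. Its smallest tree has $\lfloor 5\cdot3^p/6\rfloor$ vertices~\cite{EST}, so we obtain the following improvement of the bound $2\cdot3^{p+1}k$ from~\cite{DJMM}.

\begin{corollary}\label{cor:pw}
For all $p,k\geq1$, every graph has $k$ disjoint subgraphs of pathwidth at least $p$, or a set of at most $\lfloor 5\cdot3^p/6\rfloor(k-1)$ vertices whose removal leaves pathwidth less than $p$.
\end{corollary}

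For large packing numbers the dependence on $r$ improves.

\begin{theorem}\label{thm:large}
Let $G$ be a graph and let $S\subseteq V(G)$.
\begin{enumerate}[(a)]
\item If the set $\F$ in Theorem~\ref{thm:main} is finite, then
\[
\tau_\F(G,S)\leq(2r+8)t\cdot\nu_\F(G,S)+O_\F(1),\qquad
\tau_\F(G)\leq(r+1)t\cdot\nu_\F(G)+O_\F(1).
\]
\item If $F$ is a forest on $t$ vertices, then $\tau_F(G,S)\leq16t\cdot\nu_F(G,S)+2t^2$.
\end{enumerate}
\end{theorem}

These bounds are close to best possible, even without roots.

\begin{theorem}\label{thm:lower}\
\begin{enumerate}[(a)]
\item If a smallest forest in $\F$ has $t$ vertices, then $\rho(\F)\geq t$.
\item For all $r\geq1$ and $t\geq2$ there is a set $\F$, consisting of a tree on $t$ vertices and a graph with $r$ components, such that for every $k\geq1$ some graph $G$ has $\nu_\F(G)=k$ and $\tau_\F(G)=r\lfloor t/2\rfloor k$.
\item For every $r\geq2$ there is a finite set $\F$ of graphs with at most $r$ components, containing a tree on $22$ vertices, such that $\rho(\F)=\Omega(r^2/\log r)$.
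\end{enumerate}
\end{theorem}

Thus $\rho(\F)=t$ for every set of connected graphs whose smallest tree has $t$ vertices, and the constant in Corollary~\ref{cor:pw} is optimal. In Theorem~\ref{thm:main} the dependence on $t$ is optimal up to a constant factor, and the dependence on $r$ is optimal up to a logarithm. The coefficient $\Theta(rt)$ in Theorem~\ref{thm:large}(a) has the right order in both parameters at once.

The heart of the paper is the rooted case with $r=1$. Without roots, the argument of~\cite{DJMM} finds a model behind a separation of order at most $t$, removes it, and repeats. With roots, the branch sets must also be joined to $S$, and the joining paths may run through the entire graph. We therefore postpone choosing them. The induction carries a set $P$ of vertices that are still owed disjoint paths to $S$, and each vertex of $P$ holds a credit of three transversal vertices. At each step we cut off a part of the graph. This part contains a member of the family, or absorbs enough of the owed paths to pay for itself, or contains a new tree model whose branch sets join $P$. The tree model is grown by the method of Diestel~\cite{Diestel}, which was adapted to roots in~\cite{HLMR}. Section~\ref{sec:reduction} describes the cutting operation, and Section~\ref{sec:proof} contains the induction. Disconnected graphs are handled through unions of intervals. The lower bounds are proved in Section~\ref{sec:lower}, and Section~\ref{sec:open} lists the gaps that remain.

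\section{Definitions and Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and \emph{disjoint} means vertex-disjoint. An \emph{interval} is a nonempty set of the form $[i,j]=\{i,\dots,j\}$. An \emph{$H$-model} in $G$ consists of disjoint connected subgraphs of $G$, one \emph{branch set} for each vertex of $H$, such that adjacent vertices of $H$ have branch sets joined by an edge. For a subgraph $G'$ of $G$ we abbreviate $(G',S\cap V(G'))$ to $(G',S)$.

A \emph{path decomposition} of $G$ is a sequence of \emph{bags} $B_1,\dots,B_p\subseteq V(G)$ in which each vertex occupies an interval of positions and each edge lies in some bag. The \emph{pathwidth} is the least possible value of $\max_i|B_i|-1$. Following~\cite{HLMR}, a \emph{path decomposition of $(G,S)$} is a path decomposition of $G[U]$, for some $U\supseteq S$, such that each component of $G-U$ has all its neighbors in one bag.

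\begin{theorem}[\cite{BRST}, {\cite[Theorem~7]{HLMR}}]\label{thm:pw}
Let $F$ be a forest on $t\geq1$ vertices. If $G$ has no $F$-minor, then $G$ has a path decomposition with bags of size at most $t-1$. If $G$ has no $S$-rooted $F$-model, then $(G,S)$ has a path decomposition with bags of size at most $2t-1$.
\end{theorem}

\begin{lemma}[\cite{Diestel}; see {\cite[Lemma~4]{DJMM}}]\label{lem:diestel}
Let $F$ be a forest on $t$ vertices and let $G$ have pathwidth at least $t-1$. Then there is a set $Y\subseteq V(G)$ such that $G[Y]$ has an $F$-minor, and has a path decomposition with bags of size at most $t$ whose last bag contains every vertex of $Y$ with a neighbor outside $Y$.
\end{lemma}

The unrooted case with $r=1$ needs only a small change to the proof in~\cite{DJMM}: we stop at the first member of $\F$ instead of the first copy of the tree.

\begin{lemma}\label{lem:unrooted}
If $\F$ is a set of connected graphs containing a tree $T$ on $t$ vertices, then $\tau_\F(G)\leq t\cdot\nu_\F(G)$ for every graph $G$.
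\end{lemma}
\begin{proof}
We use induction on $\nu_\F(G)$, the case $\nu_\F(G)=0$ being trivial. If $G$ has pathwidth at least $t-1$, take $Y$ and a decomposition $B_1,\dots,B_p$ from Lemma~\ref{lem:diestel} applied to $T$. Otherwise take $Y=V(G)$ and an optimal path decomposition. In both cases $G[Y]$ has a minor in $\F$. Choose $\ell$ minimal such that $L:=B_1\cup\dots\cup B_\ell$ induces a graph with a minor in $\F$. Then $G[L]-B_\ell$ has no minor in $\F$, and no edge joins $L-B_\ell$ to $V(G)-L$. As the members of $\F$ are connected, $\tau_\F(G)\leq t+\tau_\F(G-L)$. Since $\nu_\F(G-L)\leq\nu_\F(G)-1$, the lemma follows.
\end{proof}

An \emph{$X$--$Y$ path} is any path, possibly of length zero, that starts in $X$ and ends in $Y$. The set $X$ is \emph{linked to $Y$} if there are $|X|$ disjoint $X$--$Y$ paths. Each of these paths then contains exactly one vertex of $X$.

A \emph{separation} of $G$ is a pair $(A,B)$ of vertex sets with $A\cup B=V(G)$ and no edge between $A-B$ and $B-A$. Its \emph{order} is $|A\cap B|$. We write $(A,B)\leq(A',B')$ if $A\subseteq A'$ and $B\supseteq B'$. When $S$ is given, we call $(A,B)$ \emph{linked} if $A\cap B$ is linked to $S\cap B$ in $G[B]$.

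\begin{lemma}\label{lem:menger}
Let $(A,B)$ be a separation of $G$, and let $Z=A\cap B$.
\begin{enumerate}[(a)]
\item If $(A,B)$ is not linked, then there is a linked separation $(A',B')\geq(A,B)$ of order less than $|Z|$ with $S\cap B'=S\cap B$.
\item Suppose that $(A^*,B^*)\geq(A,B)$ is linked, and that $Z$ is not linked to $A^*\cap B^*$ in $G[B\cap A^*]$. Then there is a linked separation $(A',B')$ of order less than $|Z|$ with $(A,B)\leq(A',B')\leq(A^*,B^*)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a) let $J=G[B]$ and $U=S\cap B$. In (b) let $J=G[B\cap A^*]$ and $U=A^*\cap B^*$. Menger's theorem gives a separation $(C,D)$ of $J$ with $Z\subseteq C$ and $U\subseteq D$, together with $|C\cap D|<|Z|$ disjoint $Z$--$U$ paths in $J$. Each path has exactly one vertex in $C\cap D$ and stays in $D$ from that vertex on. Hence $C\cap D$ is linked to $U$ in $G[D]$.

Take $(A',B')=(A\cup C,D)$ in (a), and $(A',B')=(A\cup C,D\cup B^*)$ in (b). In both cases this is a separation with $A'\cap B'=C\cap D$. In (b) it is linked because the paths from $C\cap D$, stopped at their first vertices in $U$, can be continued to $S$ inside $G[B^*]$.
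\end{proof}

The rest of this section is needed only for disconnected graphs. Fix a path decomposition $B_1,\dots,B_p$ of $(G,S)$, and let $U$ be the union of its bags. The \emph{span} of a connected subgraph $M$ that meets $S$ is the set of indices $i$ such that $B_i$ meets $M$. A rooted model of a connected graph is given the span of the subgraph it induces.

\begin{lemma}\label{lem:span}
Spans are intervals, and subgraphs with disjoint spans are disjoint.
\end{lemma}
\begin{proof}
Add to $G[U]$ an edge between any two vertices having neighbors in the same component of $G-U$. The bags form a path decomposition of the new graph, in which $V(M)\cap U$ is nonempty and connected. So the span of $M$ is an interval.

Suppose that $M$ and $M'$ share a vertex. If it is in $U$, then their spans meet. Otherwise it lies in a component $K$ of $G-U$. Both subgraphs meet $S\subseteq U$, so both contain a neighbor of $K$, and one bag contains all these neighbors.
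\end{proof}

We use two theorems with topological proofs.

\begin{theorem}[Kaiser~\cite{Kaiser}]\label{thm:kaiser}
If a family of subsets of $[1,p]$, each a union of at most $r$ intervals, has no $k+1$ pairwise disjoint members, then some set of at most $(r^2-r+1)k$ points meets all its members.
\end{theorem}

\begin{theorem}[Stromquist and Woodall~\cite{SW}]\label{thm:sw}
Given $n$ finite non-atomic measures on a real segment and $0\leq\lambda\leq1$, some union of at most $n$ subsegments has exactly a $\lambda$ fraction of each measure.
\end{theorem}

The idea of merging two packings by means of Theorem~\ref{thm:sw} appears in work on multi-budgeted matchings~\cite{GRSZ}.

\begin{lemma}\label{lem:round}
Let $\J_1,\dots,\J_Q$ be sets of intervals in $[1,p]$. Give each pair $(j,J)$ with $J\in\J_j$ a weight $z(j,J)\geq0$, so that for every point $i$ the pairs with $i\in J$ have total weight at most $1$. Then there is a set of pairs whose intervals are pairwise disjoint and which, for each $j$, contains at least $\sum_Jz(j,J)-8Q^2$ pairs with first entry $j$.
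\end{lemma}
\begin{proof}
Call a set $I$ of pairs with pairwise disjoint intervals a \emph{packing}, and let $c_j(I)$ count its pairs with first entry $j$. Interval matrices are totally unimodular, so $z$ is a convex combination of incidence vectors of packings. By Carath\'eodory's theorem, $(\sum_Jz(j,J))_{j\in[1,Q]}$ is a convex combination of at most $Q+1$ vectors $c(I)$. It therefore suffices to prove the following and to apply it $Q$ times: for packings $I,I'$ and $0\leq\lambda\leq1$, there is a packing $I''$ with
\[
c_j(I'')\geq\lambda c_j(I)+(1-\lambda)c_j(I')-8Q\quad\text{for all }j.
\]

Represent $[a,b]$ by the open real segment $(a-1,b)$. Let $\mu_j$ be the sum of the uniform probability measures on the segments of the pairs in $I$ with first entry $j$, and define $\mu'_j$ likewise from $I'$. Theorem~\ref{thm:sw} gives a union $K$ of at most $2Q$ segments having a $\lambda$ fraction of each of these $2Q$ measures. Let $I''$ consist of the pairs of $I$ whose segments lie in $K$ and the pairs of $I'$ whose segments avoid $K$. In each of $I$ and $I'$, at most $4Q$ segments contain an endpoint of $K$, and every other segment lies in $K$ or avoids it. The inequality follows.
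\end{proof}

\begin{lemma}\label{lem:narrow}
Let $\F$ be a set of graphs with at most $r$ components each, and let $(G,S)$ have a path decomposition with bags of size at most $w$. Then
\[
\tau_\F(G,S)\leq(r^2-r+1)w\cdot\nu_\F(G,S).
\]
If $\F$ is finite and its members have $Q$ components in total, then also
\[
\tau_\F(G,S)\leq rw(\nu_\F(G,S)+8Q^3).
\]
\end{lemma}
\begin{proof}
Associate with each rooted model of a member of $\F$ the union of the spans of its components. By Lemma~\ref{lem:span}, disjoint unions come from disjoint models. If a set of indices meets every union, then the corresponding bags meet every model. The first bound now follows from Theorem~\ref{thm:kaiser}.

For the second bound, number the components of the members of $\F$ from $1$ to $Q$. Let $\J_j$ be the set of spans of rooted models of the $j$th component. For $H\in\F$, an \emph{$H$-tuple} chooses some $J_j\in\J_j$ for each component $j$ of $H$. Let $\sigma$ be the minimum of $\sum_ix_i$ over all $x\geq0$ such that $\sum_jx(J_j)\geq1$ for every tuple, where $x(J)=\sum_{i\in J}x_i$. Fix an optimal $x$.

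At most $r\sigma$ indices $i$ satisfy $\lfloor r(x_1+\dots+x_i)\rfloor>\lfloor r(x_1+\dots+x_{i-1})\rfloor$. These indices meet every interval $J$ with $x(J)\geq1/r$, and every tuple includes such an interval. Hence $\tau_\F(G,S)\leq rw\sigma$.

By linear programming duality, there are nonnegative weights on the tuples, of total weight $\sigma$, such that each index is covered with weight at most $1$, counting multiplicities. Let $y_H$ be the weight of all $H$-tuples, and let $z(j,J)$ be the weight of the tuples with $J_j=J$. Then $\sum_Jz(j,J)=y_H$ for every component $j$ of $H$. Lemmas~\ref{lem:round} and~\ref{lem:span} give pairwise disjoint rooted models, at least $y_H-8Q^2$ of them for each component of each $H\in\F$. Thus $\nu_\F(G,S)\geq\sum_H(y_H-8Q^2)\geq\sigma-8Q^3$.
\end{proof}

\section{A Reduction Operation}\label{sec:reduction}

An \emph{instance} $(G,S,\HH,P)$ consists of a graph $G$, a set $S\subseteq V(G)$, a set $\HH$ of connected subgraphs of $G$ that all meet $S$, and a set $P\subseteq V(G)$ that is linked to $S$. Its \emph{size} is $|V(G)|+|V(G)-P|$. A \emph{cover} of the instance is a vertex set meeting every $P$--$S$ path and every member of $\HH$.

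Fix an instance. A \emph{$P$-separation} is a separation $(A,B)$ with $P\subseteq A$. The \emph{trivial} one is $(P,V(G))$. For a $P$-separation $(A,B)$ we define:
\begin{itemize}
\item its \emph{height} $h=|A\cap B|-|P|$, which may be negative;
\item its \emph{capacity} $\kappa$, the maximum number of disjoint $P$--$(S-B)$ paths in $G[A]$;
\item a \emph{shield}, which is any vertex set meeting every $P$--$(S-B)$ path in $G$ and every member of $\HH$ that has a vertex in $S-B$.
\end{itemize}
The capacity is nondecreasing in the order $\leq$ on separations. Whether a set is a shield depends only on $S-B$.

\begin{lemma}\label{lem:shield}
Let $(A,B)$ be a $P$-separation of height $h$ and capacity $\kappa$, and let $Z=A\cap B$. There is a set $P'\subseteq Z$ with $|P'|=|P|-\kappa$, and hence $|Z-P'|=\kappa+h$, such that:
\begin{enumerate}[(a)]
\item $G[A]$ contains $|P|$ disjoint paths starting in $P$, of which $\kappa$ end in $S-B$ and the others end in $P'$;
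\item if $G[A]-P$ contains no member of $\HH$, then $(A,B)$ has a shield of size at most $2\kappa+h$ that contains $Z-P'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W=S-B$. The sets of last vertices of disjoint paths in $G[A]$ starting in $P$ are the independent sets of a matroid~\cite{Perfect}. In this matroid $W$ has rank $\kappa$. Take $|P|$ disjoint $P$--$S$ paths in $G$, and stop each one at its first vertex in $Z$, if it has one. This shows that $W\cup Z$ has rank $|P|$. Extend a basis of $W$ to a basis of $W\cup Z$, and let $P'$ be the set of added elements. This proves (a).

By Menger's theorem, some set $C$ of $\kappa$ vertices meets all $P$--$W$ paths in $G[A]$. The $\kappa$ paths in (a) that end in $W$ use all of $C$, so the other paths avoid $C$. Hence every vertex of $P'$ is joined to $P$ in $G[A]-C$, and no component of $G[A]-C$ meets both $W$ and $P\cup P'$.

Let $Y=C\cup(Z-P')$, so that $|Y|\leq2\kappa+h$. A component of $G[A]-Y$ that meets $W$ avoids $P$ and $Z$. It thus lies in $A-B$, and is a component of $G-Y$. So every component of $G-Y$ that meets $W$ is contained in $G[A]-P$. Under the hypothesis of (b), this makes $Y$ a shield.
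\end{proof}

Let $(A,B)$ be a nontrivial linked $P$-separation, let $Z=A\cap B$, and let $P'$ be any subset of $Z$. Put $G'=G[B]-(Z-P')$ and $S'=S\cap V(G')$, and let $\HH'$ consist of the members of $\HH$ contained in $G'$. We say that $(G',S',\HH',P')$ is obtained by \emph{reducing along $(A,B)$ and $P'$}.

\begin{lemma}\label{lem:reduce}
The quadruple $(G',S',\HH',P')$ is an instance of smaller size than $(G,S,\HH,P)$. If $X'$ is a cover of it and $Y$ is a shield for $(A,B)$, then $X=Y\cup(Z-P')\cup X'$ is a cover of $(G,S,\HH,P)$.
\end{lemma}
\begin{proof}
Among the paths linking $Z$ to $S$ in $G[B]$, those starting in $P'$ lie in $G'$. So we have an instance. Its size is at most $|B|+|V(G)-A|$, which is less than $|V(G)|+|V(G)-P|$ because $(A,B)$ is nontrivial.

Suppose that $M$ is a $P$--$S$ path or a member of $\HH$, and that $M$ avoids $X$. Let $s$ be a root in $M$. Since $Y$ is a shield, $s\in B$. If $M$ meets $A$, consider a shortest path in $M$ from $s$ to $A$. It lies in $G[B]$ and ends in $Z$, and it avoids $Z-P'$. Its reverse is then a $P'$--$S'$ path in $G'$ avoiding $X'$, a contradiction. Hence $M$ lies in $G[B-A]$. In particular $M$ avoids $P$, so $M\in\HH'$, again contradicting the choice of $X'$.
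\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

The next lemma is the main step. It produces two packings, and these are allowed to intersect each other.

\begin{lemma}\label{lem:main}
Let $T$ be a tree on $t$ vertices. For every instance $(G,S,\HH,P)$ there are a cover $X$ and integers $a,b\geq0$ such that:
\begin{enumerate}[(i)]
\item $G$ contains $|P|$ paths from $P$ to $S$ and $a$ $S$-rooted $T$-models, all pairwise disjoint;
\item $G-P$ contains $b$ disjoint members of $\HH$;
\item $|X|\leq3|P|+6ta+2tb$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call such a triple $(X,a,b)$ a \emph{solution}, and suppose that $(G,S,\HH,P)$ is an instance of minimum size without one. Then $P\neq V(G)$, for otherwise $(P,0,0)$ is a solution.

Whenever we reduce along $(A,B)$ and $P'$, the reduced instance has a solution, which we denote by $(X',a',b')$. Its $b'$ members of $\HH$ lie in $G'-P'=G[B-A]$, and so avoid $P$. Its $a'$ models avoid the paths starting in $P'$, so they also lie in $G[B-A]$. If $P'$ is the set given by Lemma~\ref{lem:shield}, then the paths in part (a) of that lemma can be continued along the $P'$--$S'$ paths of the reduced solution. In that case (i) holds in $G$ with $a=a'$.

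Call a $P$-separation $(A,B)$ \emph{clean} if it is linked and $G[A]-P$ contains no member of $\HH$. The trivial separation is clean.

\begin{claim}\label{cl:capacity}
Every nontrivial clean separation satisfies $\kappa<h$.
\end{claim}
\begin{proof}
Suppose that $h\leq\kappa$. Take the set $P'$ and the shield from Lemma~\ref{lem:shield}, and reduce. Lemma~\ref{lem:reduce} gives a cover $X$ with
\[
|X|\leq(2\kappa+h)+3(|P|-\kappa)+6ta'+2tb'\leq3|P|+6ta'+2tb'.
\]
Then $(X,a',b')$ is a solution, a contradiction.
\end{proof}

\begin{claim}\label{cl:advance}
Let $(A,B)\leq(A^*,B^*)$ be linked $P$-separations of height at most $t$ with $S\cap B=S\cap B^*$. If $(A,B)$ is clean, then so is $(A^*,B^*)$.
\end{claim}
\begin{proof}
Suppose that $G[A^*]-P$ contains some $M\in\HH$. Then $(A^*,B^*)$ is nontrivial. Let $h,h^*$ be the two heights and $\kappa\leq\kappa^*$ the two capacities. By Lemma~\ref{lem:shield}(b), $(A,B)$ has a shield of size at most $2\kappa+h$. This is also a shield for $(A^*,B^*)$.

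Reduce along $(A^*,B^*)$ and the set $P'$ that Lemma~\ref{lem:shield} gives for this separation. Lemma~\ref{lem:reduce} yields a cover $X$ with
\begin{align*}
|X|&\leq(2\kappa+h)+(\kappa^*+h^*)+3(|P|-\kappa^*)+6ta'+2tb'\\
&\leq3|P|+6ta'+2t(b'+1).
\end{align*}
The subgraph $M$ is disjoint from the $b'$ members in $G[B^*-A^*]$. Hence $(X,a',b'+1)$ is a solution, a contradiction.
\end{proof}

Order the vertices of $T$ as $v_1,\dots,v_t$ so that each vertex after the first has exactly one earlier neighbor. Let $T_j=T[\{v_1,\dots,v_j\}]$. A \emph{frame} for a $P$-separation $(A,B)$ of height $j\in[0,t]$ is a set of $|P|+j$ disjoint connected subgraphs of $G[A]$, each with exactly one vertex in $A\cap B$, such that $|P|$ of them contain a vertex of $P$ and the other $j$ form a $T_j$-model.

\begin{claim}\label{cl:frame}
For each $j\in[0,t]$ there is a clean separation of height $j$ that has a frame, and such that no clean separation of height at most $j$ is strictly greater.
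\end{claim}
\begin{proof}
For $j=0$ take the trivial separation, with the vertices of $P$ as its frame. It is maximal by Claim~\ref{cl:capacity}. Now let $(A,B)$ satisfy the claim for some $j<t$, and let $Z=A\cap B$.

First we choose a vertex $u\in B-A$. If $j=0$, let $u$ be any vertex outside $P$. Otherwise, let $z$ be the vertex of $Z$ in the branch set of the earlier neighbor of $v_{j+1}$. If $z$ had no neighbor in $B-A$, then $(A,B-\{z\})$ would be a strictly greater clean separation of height $j-1$. So we can let $u$ be a neighbor of $z$ in $B-A$.

Let $A^+=A\cup\{u\}$. The separation $(A^+,B)$ has height $j+1$, and adding the branch set $\{u\}$ to the frame of $(A,B)$ gives a frame for it. Suppose that $(A^+,B)$ is not linked. Then Lemma~\ref{lem:menger}(a) gives a linked separation $(A',B')\geq(A^+,B)$ of height at most $j$ with $S\cap B'=S\cap B$. It is clean by Claim~\ref{cl:advance}, contrary to the maximality of $(A,B)$. Thus $(A^+,B)$ is linked, and it is clean by Claim~\ref{cl:advance}.

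Let $(A^*,B^*)\geq(A^+,B)$ be a maximal clean separation of height at most $j+1$. Its height is exactly $j+1$, by the maximality of $(A,B)$. Let $Z^*=A^*\cap B^*$. Suppose that $Z\cup\{u\}$ is not linked to $Z^*$ in $G[B\cap A^*]$. Then Lemma~\ref{lem:menger}(b) gives a linked separation of height at most $j$ between $(A^+,B)$ and $(A^*,B^*)$. It is clean, because its first side is contained in $A^*$. This again contradicts the maximality of $(A,B)$.

So $G[B\cap A^*]$ contains $|P|+j+1$ disjoint paths from $Z\cup\{u\}$ to $Z^*$. Each of them meets $A^+$ only in its first vertex and $Z^*$ only in its last vertex. Attaching these paths to the frame of $(A^+,B)$ gives a frame for $(A^*,B^*)$.
\end{proof}

Let $(A,B)$ be given by Claim~\ref{cl:frame} for $j=t$. It is nontrivial, so its capacity is less than $t$ by Claim~\ref{cl:capacity}. By Lemma~\ref{lem:shield}(b) it has a shield of size less than $3t$. This time we reduce along $(A,B)$ and $P'=A\cap B$. Lemma~\ref{lem:reduce} gives a cover $X$ with
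\[
|X|\leq3t+3(|P|+t)+6ta'+2tb'=3|P|+6t(a'+1)+2tb'.
\]
The $P'$--$S'$ paths of the reduced solution meet $A$ only in their first vertices. Attach them to the frame. We obtain $|P|$ disjoint $P$--$S$ paths and an $S$-rooted $T$-model, all disjoint from one another and from the $a'$ models of the reduced solution. Hence $(X,a'+1,b')$ is a solution. This contradiction proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $r=1$, and let $T\in\F$ be a tree on $t$ vertices. The unrooted bound is Lemma~\ref{lem:unrooted}. For the rooted bound, let $\HH$ be the set of connected subgraphs of $G$ that contain an $S$-rooted model of a member of $\F$. Apply Lemma~\ref{lem:main} with $P=\emptyset$. The cover $X$ meets every rooted model of a member of $\F$, and both $a$ and $b$ are at most $\nu_\F(G,S)$. Thus $\tau_\F(G,S)\leq8t\cdot\nu_\F(G,S)$.

Now let $r\geq2$. Add edges to the $t$-vertex forest in $\F$ to form a tree $T$, and let $\nu=\nu_\F(G,S)$. Then $\nu_T(G,S)\leq\nu$. By the case $r=1$ and Theorem~\ref{thm:pw},
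\begin{equation}\label{eq:narrow}
\parbox{0.85\textwidth}{there is a set $X_0$ of at most $ct\nu$ vertices such that $(G-X_0,S)$ has a path decomposition with bags of size at most $w$,}
\end{equation}
where $(c,w)=(8,2t-1)$ in general, and $(c,w)=(1,t-1)$ if $S=V(G)$. Applying Lemma~\ref{lem:narrow} to $G-X_0$ gives
\[
\tau_\F(G,S)\leq\big(ct+(r^2-r+1)w\big)\nu.
\]
Since $r^2-r+1\leq r^2-1$ and $w\leq ct$, this is at most $cr^2t\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Statement~\eqref{eq:narrow} holds for $r=1$ as well. Together with the second bound of Lemma~\ref{lem:narrow}, it gives $\tau_\F(G,S)\leq(ct+rw)\nu+8rwQ^3$. This proves (a).

For (b), let $\nu=\nu_F(G,S)$, and let $F_1,\dots,F_r$ be the components of $F$, of orders $t_1,\dots,t_r$. Take $X_0$ and a decomposition $B_1,\dots,B_p$ as in~\eqref{eq:narrow}. We cut blocks off $[1,p]$ from the left and award them to components, in the spirit of \cite[(8.6)]{RS}. Call $F_j$ \emph{active} while it has fewer than $t_j$ blocks.

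Put $i_0=0$. Given $i_{m-1}$, let $i_m$ be the least index such that, for some active $F_j$, the graph $G-X_0$ contains $\lceil(\nu+1)/t_j\rceil$ disjoint rooted $F_j$-models with spans inside $[i_{m-1}+1,i_m]$. Award this block to one such $F_j$. Stop when there is no such index.

If $t$ blocks were awarded, Lemma~\ref{lem:span} would give $\nu+1$ disjoint rooted $F$-models. So only $m\leq t-1$ blocks are awarded, and some $F_j$ stays active throughout. Let $X_1=B_{i_1}\cup\dots\cup B_{i_m}$, so that $|X_1|\leq2t^2$. The span of every rooted $F_j$-model in $G-X_0-X_1$ lies in one of the at most $t$ gaps left by $i_1,\dots,i_m$. By the choice of these indices, each gap accommodates at most $\lceil(\nu+1)/t_j\rceil-1\leq\nu/t_j$ disjoint such models. Hence $\nu_{F_j}(G-X_0-X_1,S)\leq t\nu/t_j$. By Theorem~\ref{thm:main}, at most $8t\nu$ further vertices meet all rooted $F_j$-models, and therefore all rooted $F$-models. In total we have used at most $16t\nu+2t^2$ vertices.
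\end{proof}

\section{Lower Bounds}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(a) Fix $\varepsilon>0$. By a theorem of Erd\H{o}s~\cite{Erdos}, there is an $n$-vertex graph $G$ of girth more than $t$ with no independent set of size more than $\varepsilon n$. A subgraph of $G$ with fewer than $t$ vertices is a forest, so it has no minor in $\F$. Hence $\nu_\F(G)\leq n/t$.

If $G-X$ has no minor in $\F$, then it has pathwidth at most $t-2$ by Theorem~\ref{thm:pw}, and so is $(t-1)$-colorable. Therefore $\tau_\F(G)\geq(1-(t-1)\varepsilon)n$. Now let $\varepsilon$ tend to $0$.

(b) Let $s=\lfloor t/2\rfloor$. Let $\F$ consist of the $t$-vertex path and the disjoint union of $r$ copies of $K_s$. Let $G$ be the disjoint union of $rk+r-1$ copies of $K_{2s-1}$. The path is not a minor of $G$. Each component of $G$ contains one $K_s$-model but not two disjoint ones, so $\nu_\F(G)=k$. A set meets all models exactly when it contains at least $s$ vertices from each of at least $rk$ components. Thus $\tau_\F(G)=srk$.

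(c) Matou\v{s}ek~\cite{Matousek} constructed a finite, pairwise intersecting family of unions of $r$ closed segments on a line that cannot be met by fewer than $m=\Omega(r^2/\log r)$ points. Restricting to the endpoints of the segments, we obtain a family $\mathcal I$ of subsets of some $[1,N]$, each a union of at most $r$ intervals, with the same two properties.

For $i\in[1,N]$, let $C_i$ be a cycle of length $2N+4$ with one chord, whose ends are at distance $i+1$ on the cycle. Let $v_i$ be an end of this chord. The graphs $C_i$ are $2$-connected, have equal numbers of vertices and of edges, and have distinct girths. Form $G$ from their disjoint union by adding the edges $v_iv_{i+1}$. Since each $C_i-v_i$ is a path, $G$ has pathwidth at most $2$.

For $I\in\mathcal I$, let $G_I$ be the subgraph of $G$ induced by the graphs $C_i$ with $i\in I$. It has at most $r$ components. Let $\F$ consist of the graphs $G_I$ and a $22$-vertex tree of pathwidth $3$~\cite{EST}. This tree is not a minor of $G$.

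If a subgraph of $G$ has a $C_i$-minor, then so does one of its blocks. Counting vertices and edges shows that this block is $C_i$ itself. So every subgraph with a $G_I$-minor contains $C_i$ for all $i\in I$, and hence $\nu_\F(G)=1$. On the other hand, a set $X$ of fewer than $m$ vertices meets fewer than $m$ of the graphs $C_i$. Thus $G-X$ contains some $G_I$, and $\tau_\F(G)\geq m$.
\end{proof}

\section{Open Problems}\label{sec:open}

The statement one would most like to have is that
\[
\tau_T(G,S)\leq t\cdot\nu_T(G,S)
\]
for every tree $T$ on $t$ vertices. It would contain both Gallai's bound and the tree theorem of~\cite{DJMM}. We have proved it only with $8t$ in place of $t$, and we know of no counterexample.

Two gaps remain for disconnected graphs. For a single forest $F$ on $t$ vertices without roots, we do not improve the bounds $t\leq\rho(\{F\})<2t$ of~\cite{FJW,DJMM}. With roots, we do not know whether the term $2t^2$ in Theorem~\ref{thm:large}(b) can be dropped. Finally, for $t\geq22$, the largest value of $\rho(\F)$ over the sets in Theorem~\ref{thm:main} lies between $\Omega(rt+r^2/\log r)$ and $r^2t$. Its order when $r$ and $t$ both grow is open.

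\end{document}
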